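\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\ut}{\boldsymbol{\theta}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title{Extremal numbers and Gel'fond's criterion in even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is a family of uniform Diophantine estimates,
of arbitrarily large degree, for which one can find both the best
exponent and all the points at which it is attained.

We write $H(P)$ for the maximum of the absolute values of the
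coefficients of a polynomial $P$, and $\bZ[T]_{\le n}$ for the set of
integer polynomials of degree at most $n$. By Dirichlet's principle, for
$\xi\in\bR$ and $X\ge1$, some non-zero $P\in\bZ[T]_{\le n}$ satisfies
$H(P)\le X$ and $|P(\xi)|\ll X^{-n}$. A Gel'fond type criterion says that
one cannot do much better for all large $X$ unless $\xi$ is algebraic.
For $n=2$ the sharp form, due to Arbour and Roy \cite{AR}, involves
$\gamma=(1+\sqrt5)/2$.

\begin{theorem}[Arbour--Roy]\label{thmAR}
Let $\xi\in\bC$. If, for all large $X$, there is a non-zero
$P\in\bZ[T]_{\le2}$ with $H(P)\le X$ and
$|P(\xi)|\le\frac14X^{-\gamma^2}$, then $[\bQ(\xi):\bQ]\le2$.
\end{theorem}

Davenport and Schmidt \cite{DS} had proved a parallel result for the
system
\begin{equation}\label{eqDS}
 |x_0|\le X,\qquad
 \max\{|x_0\xi-x_1|,\,|x_0\xi^2-x_2|\}\le cX^{-1/\gamma}
\end{equation}
with $c$ small. A real number $\xi$ with $[\bQ(\xi):\bQ]>2$ is called
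\emph{extremal} if, for some $c>0$, this system has a non-zero integer
solution for all large $X$. Roy \cite{R1} proved that the extremal numbers
form a countably infinite set of transcendental numbers. He then showed
that the two problems single out the same numbers
\cite[Theorem 1.5]{R2}.

\begin{theorem}[Roy]\label{thmRoy}
A real number $\xi$ with $[\bQ(\xi):\bQ]>2$ is extremal if and only if,
for some $c>0$ and all large $X$, there is a non-zero
$P\in\bZ[T]_{\le2}$ with $H(P)\le X$ and $|P(\xi)|\le cX^{-\gamma^2}$.
\end{theorem}

At the level of exponents this reflects Jarn\'{\i}k's identity \cite{Ja},
which is valid for all totally irrational points of the plane. In higher
dimension the identity gives way to German's inequalities \cite{Ge}, and
Marnat \cite{Ma} showed that nothing more holds for general points.

Roy asked in \cite{R2} whether Theorem \ref{thmRoy} has a counterpart in
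higher degree. We give one in every even degree $2d$, for polynomials
which are small at $d$ points. Fix a monic polynomial
\[
 \Phi(T)=\prod_{j=1}^d(T-\xi_j)
        =\sum_{j=0}^d(-1)^j\theta_jT^{d-j}\in\bR[T].
\]
We call $\Phi$ \emph{admissible} if none of its roots $\xi_j\in\bC$ is
algebraic of degree at most $2d$. Let $\rho(P)$ be the height of the
remainder of $P$ upon division by $\Phi$. When the roots are distinct,
$\rho(P)$ and $\max_j|P(\xi_j)|$ agree up to bounded factors. Consider the
following conditions on $\Phi$.

\begin{itemize}
\item[$(A_\lambda)$] There exists $c>0$ such that, for all large $X$,
some non-zero symmetric integer matrix $(x_{ij})_{0\le i,j\le d}$ satisfies
\[
 |x_{00}|\le X\et
 \max_{i,j}|x_{00}\theta_i\theta_j-x_{ij}|\le cX^{-\lambda}.
\]
\item[$(B_\omega)$] There exist $c>0$ and a set $\cP$ of non-zero elements
of $\bZ[T]_{\le2d}$, pairwise coprime in $\bQ[T]$, such that, for all large
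$X$, some $P\in\cP$ satisfies
\[
 H(P)\le X\et\rho(P)\le cX^{-\omega}.
\]
\end{itemize}

We say that $\Phi$ \emph{lies in a rational pencil, with parameter}
$\eta\in\bR$, if $\Phi=A-\eta B$ where $A\in\bQ[T]$ is monic of degree $d$
and $B\in\bQ[T]$ is non-zero of smaller degree. For admissible $\Phi$,
this means that $\theta_0,\dots,\theta_d$ span $\bQ+\bQ\eta$ over $\bQ$.

\begin{theorem}\label{thmMain}
Let $d\ge1$ and let $\Phi$ be admissible of degree $d$. The following are
equivalent:
\begin{itemize}
\item[(a)] $\Phi$ satisfies $(A_{1/\gamma})$;
\item[(b)] $\Phi$ satisfies $(B_{\gamma^2})$;
\item[(c)] $\Phi$ lies in a rational pencil, with an extremal parameter.
\end{itemize}
There is a constant $c_0(\Phi)>0$ such that {\rm(b)} never holds with
$c\le c_0(\Phi)$. If $\Phi$ is irreducible over $\bR$, all of this remains
true when coprimality is dropped from {\rm(b)}.
\end{theorem}

The case $d=1$ of the equivalence is Theorem \ref{thmRoy}. For any $d$,
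any coprime $A,B$ as above and any extremal $\eta$, the roots of
$A-\eta B$ are transcendental. Hence $\gamma^2$ is the optimal exponent in
every degree $2d$, and it is reached, in the sense of (b), by countably
many $\Phi$. The usual argument with resultants only bounds the exponent
by $3$. For reducible $\Phi$, coprimality cannot be dropped in general, as
an example in Section \ref{secProof} shows.

Taking $\Phi=(T-\xi)(T-\bar\xi)$ gives a criterion for a single number,
with no side condition on the polynomials.

\begin{corollary}\label{corComplex}
Let $\xi\in\bC\setminus\bR$ with $[\bQ(\xi):\bQ]>4$. If $c>0$ is small
enough, there are arbitrarily large $X$ for which no non-zero
$P\in\bZ[T]_{\le4}$ satisfies
\[
 H(P)\le X\et|P(\xi)|\le cX^{-\gamma^2}.
\]
These inequalities are solvable for some $c>0$ and all large $X$ if and
only if
\[
 \bQ+\bQ(\xi+\bar\xi)+\bQ\,\xi\bar\xi=\bQ+\bQ\eta
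\]
for an extremal real number $\eta$.
\end{corollary}

For instance, $\xi=i\sqrt\eta$ has this property for every positive
extremal $\eta$.

The equivalence persists below the critical exponent. Let
$\hat\lambda(\Phi)$ and $\hat\omega(\Phi)$ be the suprema of the exponents
for which $(A_\lambda)$ and $(B_\omega)$ hold respectively. We obtain a
form of Jarn\'{\i}k's identity in degree $2d$.

\begin{theorem}\label{thmJarnik}
For each $d\ge1$ there exists $\epsilon_d>0$ with the following property.
If $\Phi$ is admissible of degree $d$, and if $\hat\lambda(\Phi)>1/2$ or
$\hat\omega(\Phi)>\gamma^2-\epsilon_d$, then $\Phi$ lies in a rational
pencil,
\[
 \hat\omega(\Phi)\le\gamma^2\et
 \hat\lambda(\Phi)=1-\frac1{\hat\omega(\Phi)}.
\]
\end{theorem}

We do not know whether $\gamma^2-\epsilon_d$ can be replaced by $2$ when
$d\ge2$. Nor do we determine the optimal exponents for one real point in
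degree at least $3$; see \cite{Po,Sc} for upper bounds in the polynomial
problem.

Gel'fond type criteria with several derivatives or several points were
proved in \cite{RW,R3}. The special role of a rational relation between
$1$, $\xi+\bar\xi$ and $\xi\bar\xi$ in even degree appears in the work of
Bugeaud and Evertse \cite{BE} on algebraic $\xi$. Our starting point is
the comparison, made in \cite{AR}, between the resultant of two
consecutive polynomials and the determinant of three. Determinants formed
with multiples of more than two polynomials are used in \cite{Po,Sc}. The
difficulty for $d\ge2$ is that the relevant determinant, of order $3d$,
may vanish even when the three polynomials are independent. Section
\ref{secSyz} provides estimates for that case, and Section \ref{secSeq}
deduces that the determinant is non-zero sufficiently often. The pencil is
constructed in Section \ref{secPencil}. In the last two sections we reduce
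the theorems to the known case $d=1$.

\section{Determinants and syzygies}\label{secSyz}

Throughout, the degrees of all polynomials are bounded in terms of $d$.
The constants implied by $\ll$ depend only on $\Phi$ and on the constants
occurring in the hypotheses. We freely use
\[
 H(FG)\asymp H(F)H(G)\et\rho(FG)\ll H(F)\rho(G).
\]
The determinant of $m$ elements of $\bR[T]_{<m}$ is taken with respect to
$1,T,\dots,T^{m-1}$.

\begin{lemma}\label{lemDet}
Let $m\ge d$, let $F_1,\dots,F_m\in\bR[T]_{<m}$ have height $\ll1$, and let
$D$ be their determinant. Suppose that $\rho(F_j)\ll\delta$ for all $j$.
Then $|D|\ll\delta^d$. Moreover:
\begin{itemize}
\item[(i)] if $\rho(F_j)\ll\delta'\le\delta$ for all $j\ge2$, then
$|D|\ll\delta(\delta')^{d-1}$;
\item[(ii)] if $k<d$ and some non-zero $W\in\bZ[T]_{\le k}$ satisfies
$\rho(WF_j)\ll\tau$ for all $j$, then $|D|\ll\delta^k\tau^{d-k}$.
\end{itemize}
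\end{lemma}

\begin{proof}
Compute $D$ in the basis $1,\dots,T^{d-1},\Phi,\dots,T^{m-d-1}\Phi$. All
coordinates of $F_j$ are $\ll1$, and the first $d$ are those of its
remainder. This gives the first assertion and (i).

For (ii), consider multiplication by $W$ modulo $\Phi$ on the Euclidean
space $\bR[T]_{<d}$. On the subspace $\bR[T]_{<d-k}$ no reduction takes
place, and $H(WF)\gg H(F)$. So at least $d-k$ singular values of this map
are $\gg1$. In an orthonormal basis of right singular vectors, the
corresponding $d-k$ coordinates of each remainder are $\ll\tau$, while the
other $k$ are $\ll\delta$.
\end{proof}

For the rest of this section, fix coprime polynomials $P,R\in\bZ[T]$ of
degree exactly $2d$. A \emph{syzygy} of $Q\in\bZ[T]_{\le2d}$ is a non-zero
triple $(U,V,C)\in\bQ[T]^3$ with
\[
 UP+VR=CQ,
\]
and its degree is the largest degree of its components. Let $\mu(Q)$ be
the smallest degree of a syzygy. This is the invariant underlying the
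$\mu$-bases of \cite{CSC}. Since $3(d+1)>3d+1$, we have $\mu(Q)\le d$. A
syzygy of degree $\mu(Q)$ whose coefficients are relatively prime integers
is called \emph{minimal}. Its components have no common factor, and
$C\ne0$ because $P$ and $R$ are coprime.

Every syzygy of degree less than $2d-\mu(Q)$ is a polynomial multiple of a
given minimal one. Indeed, their cross product is a polynomial multiple of
$(P,R,-Q)$ of degree less than $2d$, so it is zero.

\begin{lemma}\label{lemMinor}
Let $(U,V,C)$ be a minimal syzygy of $Q$, of degree $k$. Let $X,Y,Z>0$ and
put $N=\max\{H(U)X,H(V)Y,H(C)Z\}$. Among the polynomials
\[
 T^jP/X,\quad T^jR/Y,\quad T^jQ/Z\qquad(0\le j<2d-k),
\]
there are $4d-k$ whose determinant has absolute value
$\gg N^{2(d-k)}(XYZ)^{k-2d}$.
\end{lemma}

\begin{proof}
Put $e=2d-k$ and consider the map
\[
 \psi\colon(\bZ[T]_{<e})^3\longrightarrow\bZ[T]_{<2d+e},\qquad
 (F_1,F_2,F_3)\longmapsto F_1P+F_2R-F_3Q.
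\]
By the remark above and Gauss's lemma, the triples $T^j(U,V,C)$ with
$0\le j<e-k$ form a basis of its kernel. So $\psi$ has full rank
$2e+k=2d+e$. By the duality of Grassmann coordinates, its maximal minors
are, up to sign, the complementary minors of this basis multiplied by a
fixed non-zero number. That number is an integer, because the kernel is a
primitive sublattice.

Suppose for example that $N=H(U)X$. The coefficient matrix of
$U,TU,\dots,T^{e-k-1}U$ has a maximal minor of absolute value
$\gg H(U)^{e-k}$, by homogeneity and compactness. The complementary minor
of $\psi$ involves $k$ multiples of $P$, and $e$ multiples of each of $R$
and $Q$. Dividing it by $X^kY^eZ^e$ gives the result. The other two cases
are identical.
\end{proof}

\begin{proposition}\label{propSyz}
Let $X,Y,Z\ge1$ and $0<\delta'\le\delta$. Assume that
\[
 H(P)\ll X,\quad H(R)\ll Y,\quad
 \rho(P)\ll\delta X,\quad\rho(R)\ll\delta Y,
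\]
and consider polynomials $Q\in\bZ[T]_{\le2d}$ with
\begin{equation}\label{eqQ}
 H(Q)\ll Z\et\rho(Q)\ll\delta'Z.
\end{equation}
\begin{itemize}
\item[(i)] If $Q$ satisfies \eqref{eqQ} and $k=\mu(Q)$, then
$(XY/Z)^k\ll(X^2Y^2\delta)^d$.
\item[(ii)] Let $Q_1,Q_2$ be coprime polynomials satisfying \eqref{eqQ},
at least one of which has degree $2d$. Suppose that they have minimal
syzygies of the same degree $k<d$ whose third components are proportional.
Then
\[
 1\ll(XYZ\delta)^k\,(XYZ^2\delta')^{d-k}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas \ref{lemDet} and \ref{lemMinor}, since
$N\ge Z$.

For (ii), write the two syzygies as $(U_s,V_s,n_sC)$ for $s=1,2$, where
$C\in\bZ[T]$ is primitive and $n_1,n_2$ are non-zero integers. Let
$N_1,N_2$ be the associated numbers of Lemma \ref{lemMinor}, and put
$\Delta=U_1V_2-U_2V_1$. Then
\begin{equation}\label{eqDelta}
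\begin{aligned}
 \Delta P&=C\,(n_1Q_1V_2-n_2Q_2V_1),\\
 \Delta R&=C\,(n_2Q_2U_1-n_1Q_1U_2).
\end{aligned}
\end{equation}
We have $\Delta\ne0$. Otherwise, if say $\deg Q_1=2d$, the polynomial
$Q_1$ would divide $U_1$ and $V_1$, so both would vanish, and so would
$CQ_1$. As $P$ and $R$ are coprime, \eqref{eqDelta} shows that
$W=\Delta/C$ belongs to $\bZ[T]$. It also shows that $\deg W\le k$.

Put $\tau=N_1N_2\delta'/(XY)$. We have $|n_s|\le N_s/Z$, $H(U_s)\le N_s/X$
and $H(V_s)\le N_s/Y$. Dividing \eqref{eqDelta} by $C$ therefore gives
\[
 \rho(WP/X)\ll\tau\et\rho(WR/Y)\ll\tau.
\]
Moreover $H(W)\ll H(\Delta)\ll N_1N_2/(XY)$, so that
$\rho(WQ_s/Z)\ll\tau$. By Lemma \ref{lemMinor} and Lemma
\ref{lemDet}(ii),
\[
 N_s^{2(d-k)}\ll(XYZ)^{2d-k}\delta^k\tau^{d-k}\qquad(s=1,2).
\]
In the geometric mean of these two estimates the factor $(N_1N_2)^{d-k}$
cancels, and what remains is (ii).
\end{proof}

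\section{The sequence of approximation polynomials}\label{secSeq}

In this section and the next, $\Phi$ is admissible of degree $d\ge2$ and
satisfies $(B_\omega)$ with $\omega=\gamma^2-\epsilon$, where $\epsilon>0$
is small enough in terms of $d$. The symbol $O(\epsilon)$ denotes a
quantity which, for all sufficiently large indices, is at most
$C(d)\epsilon$ in absolute value.

For each large $X$, take an element of $\cP$ of height at most $X$ for
which $\rho$ is least. This minimum is positive, by admissibility, and
tends to zero. Recording the heights $H_1<H_2<\cdots$ at which it drops,
we obtain polynomials $P_i$ such that $P_i$ and $P_{i+1}$ are coprime and
\begin{equation}\label{eqSeq}
 H(P_i)\ll H_i,\qquad\rho(P_i)\ll H_{i+1}^{-\omega}.
\end{equation}
We may assume that each $P_i$ has degree exactly $2d$. To achieve this,
choose successively $a_i\in\{0,\dots,4d+1\}$ distinct from $a_{i-1}$ and
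from the roots of $P_{i-1}P_{i+1}$, and then multiply each $P_i$ by a
suitable power of $T-a_i$. The stated properties are preserved.

Put
\[
 \delta_i=H_i^{-1}H_{i+1}^{-\omega},\qquad h_i=\log H_i,\qquad
 r_i=h_{i+1}/h_i.
\]
The sequence $(\delta_i)$ decreases, and $\rho(P_i)\ll\delta_iH_i$. Lemma
\ref{lemDet}, applied to the resultant of $P_i$ and $P_{i+1}$, gives
$1\ll H_i^2H_{i+1}^2\delta_i$. Since $\gamma^2-2=1/\gamma$, this yields
\begin{equation}\label{eqRatio}
 r_i\le\gamma+O(\epsilon).
\end{equation}

Now let $j<m$, put $u=h_{j-1}/h_j$ and $s=h_m/h_j$, and suppose that
$s\le2$. We apply Proposition \ref{propSyz} with
\begin{gather*}
 (P,R)=(P_{j-1},P_j),\qquad(X,Y,Z)=(H_{j-1},H_j,H_m),\\
 \delta=\delta_{j-1},\qquad\delta'=H_m^{-\omega-1}.
\end{gather*}
By \eqref{eqSeq}, any combination of $P_{m-1}$ and $P_m$ with bounded
integer coefficients satisfies \eqref{eqQ}. The conclusions of (i) and
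(ii) become, respectively,
\begin{gather}
 k(1+u-s)\le d(u-1/\gamma)+O(\epsilon),\label{eqI}\\
 0\le k(s-\gamma)+(d-k)(1+u-\gamma s)+O(\epsilon).\label{eqII}
\end{gather}

We say that an index $i$ is \emph{full} if the $3d$ polynomials
\[
 T^aP_{i-1},\quad T^aP_i,\quad T^aP_{i+1}\qquad(0\le a<d)
\]
form a basis of $\bQ[T]_{<3d}$. Equivalently, $\mu(P_{i+1})=d$ with
respect to the pair $(P_{i-1},P_i)$.

\begin{lemma}\label{lemStep}
Let $i$ be large. If $i$ is full, then $r_i=\gamma+O(\epsilon)$. Otherwise
$r_i<1.24$.
\end{lemma}

\begin{proof}
Take $j=i$ and $m=i+1$, so that $s=r_i$. If $i$ is full, combine
\eqref{eqRatio} with \eqref{eqI} for $k=d$. If not, $P_{i+1}$ has a
minimal syzygy $(U,V,C)$ of degree $k<d$, and $(U,V+C,C)$ is a minimal
syzygy of $P_{i+1}+P_i$. So \eqref{eqII} holds. By \eqref{eqRatio} its
first term is at most $O(\epsilon)$. Hence $\gamma s\le2+O(\epsilon)$, and
$2/\gamma<1.237$.
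\end{proof}

\begin{lemma}\label{lemGap}
If $j$ is large and $m>j$, then $s\notin[1.24,1.42]$. If moreover
$u\le0.88$, then $s\notin[1.17,1.48]$.
\end{lemma}

\begin{proof}
Suppose the contrary. In both cases we have
\begin{equation}\label{eqNum}
 s\le1.48,\qquad2s+u\le3.84,\qquad1+u-\gamma s\le-0.006.
\end{equation}
Also $1+u-s>0$, since $u>0.6$ by \eqref{eqRatio}. If \eqref{eqI} held with
$k\ge2d/3$, we would get $2+3/\gamma\le2s+u+O(\epsilon)$, although
$2+3/\gamma>3.85$. Thus $\mu(Q)<2d/3$ whenever $Q$ is $P_{m-1}$ or one of
\[
 Q_t=P_m+tP_{m-1}\qquad(t=0,1,\dots,d\,4^d).
\]

For each such $Q$, take a minimal syzygy $(U,V,C)$ and put
$f(Q)=(U/C,V/C)\in\bQ(T)^2$. Then $C$ is a least common denominator of
$f(Q)$. Multiplying $f(Q_t)-f(P_m)-tf(P_{m-1})$ by the product of the
three denominators, we get a pair of polynomials $(F,G)$ of degree less
than $2d$ with $FP_{j-1}+GP_j=0$. This pair must vanish, so
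\[
 f(Q_t)=f(P_m)+tf(P_{m-1}).
\]
Hence the denominators of all $f(Q_t)$ divide one polynomial of degree at
most $2d$, which has at most $4^d$ monic divisors. By the box principle,
two of the $Q_t$ have minimal syzygies of the same degree $k<d$ with
proportional third components. These two polynomials span the same space
as $P_{m-1}$ and $P_m$, so they are coprime and one of them has degree
$2d$. Therefore \eqref{eqII} holds, and this contradicts \eqref{eqNum}.
\end{proof}

\begin{proposition}\label{propFull}
There are infinitely many full indices. Any two large consecutive full
indices $i<i'$ satisfy $H_{i'}\le H_i^4$.
\end{proposition}

\begin{proof}
By \eqref{eqRatio}, it is enough to find, for each large $j$, a full index
$i\ge j$ with $h_i\le2h_j$. Suppose that there is none. Then $r_i<1.24$
for all $i\ge j$ with $h_i\le2h_j$.

Let $j'$ be the first index with $h_{j'}\ge1.24\,h_j$. We have
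$h_{j'}<1.24^2h_j$, while Lemma \ref{lemGap} gives $h_{j'}>1.42\,h_j$. In
particular
\[
 h_{j'-1}/h_{j'}<1.24/1.42<0.88.
\]
Let $m$ be the first index with $h_m\ge1.17\,h_{j'}$. As
$h_{m-1}<1.17\cdot1.24^2h_j<2h_j$, we get
\[
 1.17\le h_m/h_{j'}<1.17\cdot1.24<1.48.
\]
This contradicts the second assertion of Lemma \ref{lemGap} for $j'$.
\end{proof}

\section{Construction of a rational pencil}\label{secPencil}

Each full index provides $d-1$ linear equations with small integer
coefficients which the coefficients of $\Phi$ almost satisfy. We identify
an element of $\bR[T]_{\le d}$ with the column of its coefficients.

\begin{lemma}\label{lemMatrix}
For each large full index $i$, there is a $(d-1)\times(d+1)$ integer
matrix $M_i$ of rank $d-1$ such that
\[
 \|M_i\|\le H_i^{O(\epsilon)}\et\|M_i\Phi\|\le H_i^{-3/2}.
\]
\end{lemma}

\begin{proof}
For $F\in\bR[T]_{\le4d-2}$, put
\[
 D(F)=\det(F,\,P_i,\dots,T^{2d-2}P_i,\,P_{i+1},\dots,T^{2d-2}P_{i+1}).
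\]
This linear form has integer coefficients. It is non-zero because $P_i$
and $P_{i+1}$ are coprime. Define
\[
 M_i=\bigl(D(T^{a+b}P_{i-1})\bigr)_{0\le a\le d-2,\ 0\le b\le d}.
\]
By Lemma \ref{lemStep}, the number
$E=H_i^2H_{i+1}^2\delta_i=H_iH_{i+1}^{2-\omega}$ is $H_i^{O(\epsilon)}$,
and so is $H_{i+1}H_i^{1-\omega}$. Lemma \ref{lemDet}(i) gives
\[
 \|M_i\|\ll H_{i-1}(H_iH_{i+1})^{2d-1}\delta_{i-1}\delta_i^{d-1}
 =E^{d-1}H_{i+1}H_i^{1-\omega}.
\]
The coordinates of $M_i\Phi$ are the numbers $D(T^a\Phi P_{i-1})$, and
$\rho(T^a\Phi P_{i-1})=0$. Hence
\[
 \|M_i\Phi\|\ll H_{i-1}(H_iH_{i+1})^{2d-1}\delta_i^d\le E^dH_{i+1}^{-1}.
\]
Both estimates follow, since $\gamma>3/2$.

Suppose that the rows of $M_i$ are dependent. Then there is a non-zero
$U\in\bQ[T]_{\le d-2}$ with $D(UFP_{i-1})=0$ for all $F\in\bQ[T]_{\le d}$.
The form $D$ also vanishes at $UFP_i$ and $UFP_{i+1}$. As $i$ is full, it
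vanishes on $U\bQ[T]_{<3d}$. Choose a rational combination $S$ of $P_i$
and $P_{i+1}$ which has degree $2d$ and is coprime to $U$. Every element
of $\bQ[T]_{\le4d-2}$ can be written as $UF_1+SF_2$ with $\deg F_1<2d$ and
$\deg F_2\le2d-2$. So $D=0$, which is false.
\end{proof}

\begin{proposition}\label{propPencil}
The polynomial $\Phi$ lies in a rational pencil.
\end{proposition}

\begin{proof}
The product of the non-zero singular values of a non-zero integer matrix
is at least $1$. So, for such a matrix $M$ with $d+1$ columns and at most
$2d$ rows,
\begin{equation}\label{eqDist}
 \operatorname{dist}(\Phi,\ker M)\ll\|M\|^d\,\|M\Phi\|.
\end{equation}
In particular, the distance from $\Phi$ to the rational plane
$\Pi_i=\ker M_i$ tends to zero along the full indices. It suffices to show
that $\Pi_i$ is eventually constant.

Let $i<i'$ be large consecutive full indices with $\Pi_i\ne\Pi_{i'}$, and
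let $M$ be formed by the rows of $M_i$ and $M_{i'}$. By Proposition
\ref{propFull}, Lemma \ref{lemMatrix} and \eqref{eqDist}, the distance
from $\Phi$ to $\ker M$ is at most $H_i^{-4/3}$. So $\ker M$ is non-zero,
and it is therefore a line. By Cramer's rule it is spanned by a polynomial
$G\in\bZ[T]_{\le d}$ with $H(G)\le H_i^{O(\epsilon)}$, and the bound on
the distance gives
\[
 \rho(G)\ll H(G)H_i^{-4/3}.
\]

Choose $j$ with $H_j\le H_i^{1/2}<H_{j+1}$; then $H_{j+1}\le H_i$. For
some $t\in\{0,\dots,d+1\}$, the polynomial $S=P_j+tP_{j+1}$ has degree
$2d$ and is coprime to $G$. It satisfies $H(S)\ll H_{j+1}$ and
$\rho(S)\ll H_{j+1}^{-\omega}$. The polynomials $T^aG$ $(0\le a<2d)$ and
$T^bS$ $(0\le b<d)$ have a non-zero integer determinant. By Lemma
\ref{lemDet},
\[
 1\ll H(G)^2H_{j+1}\max\{H_i^{-4/3},H_{j+1}^{-\omega-1}\}
 \le H_i^{-1/3+O(\epsilon)}.
\]
This is impossible for large $i$.
\end{proof}

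\section{Reduction to one real number}

For simultaneous approximation the pencil is much easier to find. The
treatment of matrices of rank one below is modelled on
\cite[Lemma 2]{DS}.

\begin{proposition}\label{propA}
If $\Phi$ is admissible and satisfies $(A_\lambda)$ with $\lambda>1/2$,
then $\Phi$ lies in a rational pencil.
\end{proposition}

\begin{proof}
Let $\ut$ be the column with entries $\theta_0,\dots,\theta_d$, and put
$L(\ux)=\max|x_{00}\theta_i\theta_j-x_{ij}|$. Since $\ut$ is not rational,
$L$ is positive on non-zero symmetric integer matrices. Minimizing it
subject to $|x_{00}|\le X$, for large $X$, gives a sequence of primitive
matrices $\ux_i$. The absolute values $X_i$ of their first entries
increase strictly, the numbers $L_i=L(\ux_i)$ decrease, and
$L_i\ll X_{i+1}^{-\lambda}$. Each column of $\ux_i$ has the form
$t\ut+O(L_i)$ with $|t|\ll X_i$.

Suppose that $\ux_i$ has rank one. Then $\ux_i=\pm\ua\,{}^t\ua$ for an
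integer column $\ua$ with $|a_0|=X_i^{1/2}$ and
$\ua=a_0\ut+O(L_iX_i^{-1/2})$. Every column $\uy$ of $\ux_{i-1}$ satisfies
\[
 \|\ua\wedge\uy\|\ll X_i^{1/2}L_{i-1}\ll X_i^{1/2-\lambda}.
\]
For large $i$ these products vanish. As $\ux_{i-1}$ is symmetric and
primitive, we get $\ux_{i-1}=\pm\ux_i$, which is absurd. So $\ux_i$ has
rank at least two for large $i$.

The exterior product of any three columns taken from $\ux_i$ and
$\ux_{i+1}$ has norm $\ll X_{i+1}L_i^2\ll X_{i+1}^{1-2\lambda}$, so it
also vanishes for large $i$. Thus, from some point on, the columns of
$\ux_i$ span a fixed rational plane. Letting $i$ tend to infinity, we see
that this plane contains $\ut$.
\end{proof}

Next we show that coprimality is automatic at a single point.

\begin{lemma}\label{lemIrr}
Let $\Phi$ be admissible and irreducible over $\bR$, with root $\xi$, and
let $\omega>3-1/d$. Suppose that, for all large $X$, there is a non-zero
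$P\in\bZ[T]_{\le2d}$ with $H(P)\le X$ and $|P(\xi)|\le cX^{-\omega}$.
Then, for large $X$, every such $P$ has degree $2d$ and is irreducible
over $\bQ$. Consequently $(B_\omega)$ holds.
\end{lemma}

\begin{proof}
Here $\rho(F)\asymp|F(\xi)|$ for all $F\in\bR[T]$. Fix $\omega'$ with
$3-1/d<\omega'<\omega$. Let $G$ be a primitive irreducible polynomial of
degree $m<2d$ and of large height, with $|G(\xi)|\le H(G)^{-\omega'}$.
Take for $X$ a small constant multiple of $H(G)$, so that the
corresponding $P$ is not divisible by $G$. Lemma \ref{lemDet}, applied to
$T^aG$ $(0\le a<2d)$ and $T^bP$ $(0\le b<m)$, gives
\[
 1\ll H(G)^{2d+m-d(\omega'+1)}.
\]
The exponent is negative, so there are only finitely many such $G$.

By admissibility, it follows that $|G(\xi)|\gg H(G)^{-\omega'}$ for all
primitive irreducible $G$ of degree less than $2d$. By multiplicativity,
the same estimate holds for every non-zero element of $\bZ[T]_{\le2d}$
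which is not irreducible of degree $2d$. This proves the first assertion.
For the second, divide the polynomials $P$ by their contents and make
their leading coefficients positive. Any two of them are then equal or
coprime.
\end{proof}

\begin{lemma}\label{lemTransfer}
Let $\Phi=A-\eta B$ be admissible and lie in a rational pencil with
parameter $\eta$. Then $[\bQ(\eta):\bQ]>2$, and the following hold.
\begin{itemize}
\item[(i)] For $\lambda>0$, condition $(A_\lambda)$ holds for $\Phi$ if
and only if it holds for $T-\eta$.
\item[(ii)] There is $\kappa=\kappa(\Phi,\eta)>0$ such that, for each
non-zero $P\in\bZ[T]_{\le2d}$, some non-zero $F\in\bZ[T]_{\le2}$ satisfies
$H(F)\le\kappa H(P)$ and $|F(\eta)|\le\kappa\rho(P)$.
\item[(iii)] For $\omega>2$, condition $(B_\omega)$ holds for $\Phi$ if
and only if it holds for $T-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
The roots of $\Phi$ have degree at most $d$ over $\bQ(\eta)$, so
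$[\bQ(\eta):\bQ]>2$. Admissibility also shows that $A$ and $B$ are
coprime. The products $\theta_i\theta_j$ span the same space over $\bQ$ as
$1,\eta,\eta^2$, and (i) follows upon clearing fixed denominators.

Complete $A,B$ to a basis $A,B,E_1,\dots,E_{d-1}$ of $\bQ[T]_{\le d}$. The
map $(U,V)\mapsto UA+VB$ from $(\bQ[T]_{\le d})^2$ to $\bQ[T]_{\le2d}$ has
its kernel spanned by $(B,-A)$, so it is onto. Hence the $2d+1$
polynomials $A^2$, $AB$, $B^2$, $E_jA$, $E_jB$ form a basis of
$\bQ[T]_{\le2d}$. Each $P\in\bZ[T]_{\le2d}$ can thus be written uniquely as
\[
 P=B^2F_0(A/B)+\sum_{j=1}^{d-1}E_jB\,F_j(A/B)
\]
with $F_0\in\bQ[T]_{\le2}$ and $F_1,\dots,F_{d-1}\in\bQ[T]_{\le1}$. These
polynomials have a fixed common denominator, and
$\max H(F_j)\asymp H(P)$. Modulo $\Phi$ we have
\[
 P\equiv B\Bigl(F_0(\eta)B+\sum_{j=1}^{d-1}F_j(\eta)E_j\Bigr).
\]
Since $B$ is invertible in $\bR[T]/(\Phi)$, and $B,E_1,\dots,E_{d-1}$ form
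a basis of this algebra, we get $\rho(P)\asymp\max|F_j(\eta)|$. This
proves (ii).

By (ii) and Lemma \ref{lemIrr}, condition $(B_\omega)$ passes from $\Phi$
to $T-\eta$. Conversely, if it holds for $T-\eta$, the same lemma allows
us to use pairwise coprime polynomials $F$ of degree exactly $2$. As $A$
and $B$ have no common root, the polynomials $B^2F(A/B)$ are pairwise
coprime. After multiplication by a fixed integer, they show that $\Phi$
satisfies $(B_\omega)$.
\end{proof}

\section{Proof of Theorems \ref{thmMain} and \ref{thmJarnik}}
\label{secProof}

For $d\ge2$, let $\epsilon_d<1/10$ be a value of $\epsilon$ for which
Sections \ref{secSeq} and \ref{secPencil} apply. For $d=1$, every $\Phi$
lies in a rational pencil, and we take $\epsilon_1=1/10$. By Propositions
\ref{propPencil} and \ref{propA}, an admissible $\Phi$ lies in a rational
pencil as soon as it satisfies $(B_\omega)$ with
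$\omega\ge\gamma^2-\epsilon_d$, or $(A_\lambda)$ with $\lambda>1/2$.

\begin{proof}[Proof of Theorem \ref{thmMain}]
If $\Phi$ lies in no rational pencil, then (a), (b) and (c) are all false.
Otherwise, let $\eta$ be any parameter for $\Phi$. For $T-\eta$, condition
$(A_{1/\gamma})$ is the solvability of \eqref{eqDS}. So, by Lemma
\ref{lemTransfer}(i), condition (a) holds if and only if $\eta$ is
extremal. By Lemma \ref{lemTransfer}(iii), Lemma \ref{lemIrr} and Theorem
\ref{thmRoy}, the same is true of (b). If (b) holds with constant $c$,
then Lemma \ref{lemTransfer}(ii) and Theorem \ref{thmAR} give
$c\,\kappa^{1+\gamma^2}>1/4$.

Finally, if $\Phi$ is irreducible over $\bR$, then $d\le2$ and
$\gamma^2>3-1/d$. The last assertion follows from Lemma \ref{lemIrr},
since dividing a polynomial by its content increases neither $H$ nor
$\rho$.
\end{proof}

Corollary \ref{corComplex} is the case $\Phi=(T-\xi)(T-\bar\xi)$.

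\begin{proof}[Proof of Theorem \ref{thmJarnik}]
Under either hypothesis, $\Phi$ lies in a rational pencil, with some
parameter $\eta$ for which $1,\eta,\eta^2$ are linearly independent over
$\bQ$. Let $w$ be the supremum of the $\omega$ such that, for all large
$X$, some non-zero $F\in\bZ[T]_{\le2}$ has $H(F)\le X$ and
$|F(\eta)|\le X^{-\omega}$. Theorem \ref{thmAR} gives $w\le\gamma^2$.
Jarn\'{\i}k's identity \cite{Ja} for the point $(\eta,\eta^2)$ states that
$\hat\lambda(T-\eta)=1-1/w$. Hence $\hat\lambda(\Phi)=1-1/w$ by Lemma
\ref{lemTransfer}(i), while $\hat\omega(\Phi)\le w$ by Lemma
\ref{lemTransfer}(ii). So either hypothesis implies $w>2$. Lemmas
\ref{lemIrr} and \ref{lemTransfer}(iii) then give $\hat\omega(\Phi)=w$.
\end{proof}

\medskip
\noindent{\bf Example.} The following pair, of the type used by Khintchine
to construct singular systems, shows why coprimality is required when
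$\Phi$ is reducible. Take the Liouville numbers
\[
 \xi_1=\sum_{j\ge1}2^{-(2j-1)!},\qquad\xi_2=\sum_{j\ge1}2^{-(2j)!},
\]
and the admissible polynomial $\Phi=(T-\xi_1)(T-\xi_2)$. Given a large
$X$, define $j$ by $j!\sqrt j\le\log_2X<(j+1)!\sqrt{j+1}$. Truncating the
series which contains $2^{-j!}$ after that term, we obtain a linear
polynomial $L\in\bZ[T]$ of height $X^{o(1)}$ whose absolute value at one
of $\xi_1,\xi_2$ is at most $X^{-5}$. Dirichlet's principle provides a
non-zero $F\in\bZ[T]_{\le3}$ of height at most $X/(2H(L))$ whose absolute
value at the other is at most $X^{-3+o(1)}$. Then $P=LF\in\bZ[T]_{\le4}$
satisfies $H(P)\le X$ and $\rho(P)\le X^{-3+o(1)}$, although $3>\gamma^2$.

\end{document}
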